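# Macdonald–Koornwinder polynomials and pairs of quantum symmetric subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every generalised matrix element of the quantum $SU(2)$ group is a minimal element times an Askey–Wilson polynomial. We extend this theorem to a semisimple quantum group with a quantum symmetric pair coideal subalgebra on each side. The two subalgebras may belong to different Satake diagrams, and the matrix elements may transform under modules of any dimension. A product formula requires the matrix elements to form a cyclic module over the spherical elements. We prove that this condition is also sufficient, that the minimal element is a product over the roots, and that the polynomials are Macdonald–Koornwinder polynomials. Two complex Grassmannians of different ranks give Koornwinder polynomials. Two real Grassmannians can give the exceptional family of rank two, which lies outside Macdonald's and Koornwinder's original families.

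**Contents**

1. Introduction
2. Preliminaries on Macdonald–Koornwinder polynomials
3. Preliminaries on quantum symmetric pairs
4. Spherical elements for two Satake diagrams
5. Generalised matrix elements and difference operators
6. Generalised matrix elements and Macdonald–Koornwinder polynomials
7. Some applications

## 1. Introduction

Let $K_1$ and $K_2$ be the fixed groups of two involutions of a compact Lie group. The matrix elements of irreducible representations that are left invariant under $K_1$ and right invariant under $K_2$ lead to Jacobi polynomials in several variables. For $K_1=K_2$ they are the zonal spherical functions. For different involutions they are called intertwining functions; see Hoogenboom [Hoo] for commuting involutions, and Matsuki [Mat] for the double cosets in general.

For quantum groups the subject begins with $SU(2)$. Koornwinder [Koo93] found a one-parameter family of substitutes for the circle subgroup and obtained Askey–Wilson polynomials as spherical elements. Noumi and Mimachi [NM] announced, and Koelink [Koe, Thm. 7.5] proved, a description of all generalised matrix elements for two such substitutes. Each is a minimal element times an Askey–Wilson polynomial, and on the torus the minimal element is a product of $q$-shifted factorials.

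In higher rank the subgroups are replaced by the coideal subalgebras of Letzter and Kolb, which are attached to Satake diagrams. After work on the classical types, among it [Nou] and [NDS], Letzter [Let04] identified the zonal spherical functions for reduced restricted root systems and standard parameters. Meereboer [Mee] treated characters of the subalgebra for most Hermitian types. Schlösser [Sch] then allowed non-reduced root systems, and different parameters and characters on the two sides. He left type FII as a conjecture, which Han [Han] proved for equal parameters. Modules of higher dimension that still give scalar polynomials were studied by Etingof and Kirillov [EK], by Oblomkov and Stokman [OS], and, for small types, by Meereboer and Schlösser [MS].

All these results use the same Satake diagram on both sides. The purpose of this paper is to prove the analogue of Koelink's theorem for any two Satake diagrams and for every pair of modules for which it can hold. The main result, Theorem 6.2, states that on the torus the generalised matrix elements are
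$$
\varphi^{\rm top}\,\frac{\Delta(x)}{\Delta^0(x)}\,P_\lambda(x;\Delta).
$$
Here $P_\lambda(x;\Delta)$ is a Macdonald–Koornwinder polynomial with weight $\Delta(x)\Delta(x^{-1})$, the series $\Delta^0$ belongs to the trivial modules, and $\varphi^{\rm top}$ is the leading part of the minimal element. The hypothesis on the modules is that the matrix elements form a cyclic module over the spherical elements. Proposition 5.1 turns this into a branching condition.

Two different diagrams produce a new phenomenon. The general theory of Haiman [Hai] and Stokman [Sto] contains an exceptional family of rank two which is not a specialisation of Koornwinder's. This family occurs for two real Grassmannians (Theorem 7.2), so the main theorem would be false with only the original families of [Mac] and [Koo92]. We know of no earlier occurrence of it on a quantum group.

The type of the polynomials, their bases, and the product of the parameters on each orbit of roots are given by uniform formulas. These determine the polynomials unless the root system is of type $B_n$ or $C_n$, $n\ge1$. In those types an orbit may carry two or four parameters. We reduce their values to a finite computation in rank one and carry it out for two families. We do not tabulate them for all pairs of diagrams; for equal diagrams see [Sch] and [Han].

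Dividing by the minimal element is the method of [Koe]. The plan of factorising the leading coefficient of a difference operator over the roots, and then using an operator small enough to be determined by that coefficient, is due to Letzter [Let04]; see also [Sch]. The use of $L$-operators goes back to Noumi [Nou]. What is different here is that we obtain the operators from the spectral decomposition of a commuting family of triangular matrices, and then find their coefficients by locating the poles. This needs neither a Cartan decomposition nor prior knowledge of any case of rank one.

Sections 2 and 3 fix notation and recall what we need. In §4 we determine the algebra of spherical elements. In §5 we introduce the generalised matrix elements and the difference operators. The main theorem is proved in §6, and §7 contains the explicit examples.

## 2. Preliminaries on Macdonald–Koornwinder polynomials

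Throughout, $0<q<1$. We write $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$ and $(a,b,\dots;q)_k=(a;q)_k(b;q)_k\cdots$.

**2.1. Root systems.** Let $R$ be an irreducible reduced root system spanning a Euclidean space $\mathfrak a$. It has positive roots $R^+$, Weyl group $W$, weight lattice $\Lambda$ and dominant weights $\Lambda^+$, and $\beta^\vee=2\beta/(\beta,\beta)$. For $\gamma,\gamma'\in\mathfrak a$ write $\gamma'\preceq\gamma$ if $\gamma-\gamma'$ is a non-negative real combination of simple roots. Put $\mathcal C=\{\kappa\in\Lambda:\kappa\succeq0\}$.

The group algebra $\mathbb C[\Lambda]$ has basis $x^\lambda$, and $m_\lambda$ is the orbit sum of $\lambda\in\Lambda^+$. Let $\mathcal F$ be the ring of formal series $\sum_{\kappa\in\mathcal C}c_\kappa x^{-\kappa}$, with constant term $\operatorname{ct}$. Denominators $1-cx^{-\beta}$, $\beta\in R^+$, are always expanded in $\mathcal F$. The shift operators are
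$$T_\gamma x^\lambda=q^{-(\gamma,\lambda)}x^\lambda,\qquad\gamma\in\mathfrak a .$$

**2.2. Weight functions.** ([Mac], [Koo92], [Sto, §3]) Fix a dominant vector $\pi\ne0$ such that $W\pi$ spans a lattice in which $\pi$ is a shortest non-zero vector. For $\beta\in R$ let $u_\beta>0$ generate the group of inner products of $\beta$ with this lattice, and put $q_\beta=q^{u_\beta}$. The lattice contains $u_\beta\beta^\vee$, and
$$|\pi-u_\beta\beta^\vee|^2=|\pi|^2-u_\beta|\beta^\vee|^2\bigl((\pi,\beta)-u_\beta\bigr).$$
So for $\beta\in R^+$ we have $(\pi,\beta)\in\{0,u_\beta\}$, unless $\pi=u_\beta\beta^\vee$. That is, $\pi$ is minuscule or quasi-minuscule. It follows that each $W$-orbit in $R$ contains a positive root with $(\pi,\beta)=u_\beta$.

Call the orbit *special* if this root is proportional to $\pi$, and *even* if the orbit lies in $2\Lambda$. Either can happen only in types $B_n$ and $C_n$, $n\geq1$. To each orbit attach a series $\delta_\beta$ with non-zero parameters as follows, where $Q=q_\beta$ and $y=z^{1/2}$.

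| type | orbit | $\delta_\beta(z)$ | $Q^{k_\beta}$ |
|---|---|---|---|
| I | neither | $(z;Q)_\infty/(tz;Q)_\infty$ | $t$ |
| II | even only | $(z;Q)_\infty/(ay,by;Q^{1/2})_\infty$ | $-ab$ |
| III | special only | $(z;Q^{1/2})_\infty/(az,bz;Q)_\infty$ | $abQ^{-1/2}$ |
| IV | both | $(z;Q^{1/2})_\infty/(ay,by,cy,dy;Q^{1/2})_\infty$ | $abcd\,Q^{-1/2}$ |

Among the series with constant term $1$, these are characterised by three properties of $\delta_\beta(Qz)/\delta_\beta(z)$:

- it is a rational function of $z$, or of $y$ for an even orbit;
- its denominator divides $1-z$, or $(1-z)(1-Q^{1/2}z)$ for a special orbit;
- its value at infinity is finite and non-zero.

This value is $Q^{k_\beta}$. We call
$$\Delta=\prod_{\beta\in R^+}\delta_\beta(x^{-\beta})\in\mathcal F$$
a *Macdonald–Koornwinder series* for $(R,\pi)$. Type I alone gives Macdonald's polynomials for reduced root systems, and types I and IV give Koornwinder's. Types II and III occur together only for $C_2$; this is the exceptional family of [Sto].

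**2.3. The difference equation.** Assume that all $k_\beta>0$, and put $\rho_k=\frac12\sum_{\beta\in R^+}k_\beta\beta$. The Macdonald–Koornwinder operator is
$$\mathcal D_\pi=\sum_{\gamma\in W\pi}\Phi_\gamma\,(T_\gamma-1),\qquad \Phi_{w\pi}=w\bigl(T_\pi\Delta/\Delta\bigr).\tag{2.1}$$
We have $\operatorname{ct}\Phi_\gamma=q^{(\pi-\gamma,\rho_k)}$. So the leading coefficient of $\mathcal D_\pi m_\lambda$ is, up to a positive factor and an additive constant, $\sum_{\gamma\in W\pi}q^{-(\gamma,\lambda+\rho_k)}$. This sum is a strictly convex $W$-invariant function of $\lambda+\rho_k$, so it increases strictly along $\prec$ on $\Lambda^+$.

Hence $\mathcal D_\pi$ has at most one eigenfunction of the form $m_\lambda+\sum_{\mu\prec\lambda}c_\mu m_\mu$. It is the monic symmetric Macdonald–Koornwinder polynomial $P_\lambda(x;\Delta)$. These polynomials depend rationally on the parameters. For parameters of modulus less than $1$ they are orthogonal on the compact torus for the weight $\Delta(x)\Delta(x^{-1})$. In rank one they are the Askey–Wilson polynomials.

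## 3. Preliminaries on quantum symmetric pairs

**3.1. The quantised enveloping algebra.** ([Jan]) Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ $(i\in I)$, fundamental weights $\varpi_i$, weight lattice $X$, dominant weights $X^+$ and Weyl vector $\rho$. The algebra $U=U_q(\mathfrak g)$ is generated by $E_i$, $F_i$ and $K_\nu$ $(\nu\in X)$. The element $K_\nu$ acts on vectors of weight $\kappa$ by $q^{(\nu,\kappa)}$, and $K_i=K_{\alpha_i}$. The comultiplication $u\mapsto u_{(1)}\otimes u_{(2)}$ is given by
$$E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i,\qquad K_\nu\mapsto K_\nu\otimes K_\nu .$$
The antipode satisfies $S^2(u)=K_{-2\rho}uK_{2\rho}$. The $*$-structure is $E_i^*=F_iK_i$, $K_\nu^*=K_\nu$. For $J\subset I$, let $U_J$ be generated by all $K_\nu$ and by $E_i,F_i$ with $i\in J$.

Modules over $U$ or $U_J$ are finite dimensional with weights in $X$. They carry invariant inner products. The simple $U$-module of highest weight $\lambda$ is $V_\lambda$.

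A *matrix element* is a function $\varphi(u)=p\,u\,j$ on $U$, where $j$ is a linear map into a module and $p$ is a linear map out of it. Its restriction to the torus is
$$\operatorname{Res}\varphi=\sum_{\kappa\in X}e^\kappa\,p\,1_\kappa\,j,$$
where $1_\kappa$ projects onto the weight space. The product is $(f\varphi)(u)=f(u_{(1)})\varphi(u_{(2)})$, and $\operatorname{Res}$ is multiplicative.

**3.2. Braidings.** ([Jan, Ch. 7]) The universal $R$-matrix and its inverse give natural $U$-linear maps $c^\pm_{V',V}:V'\otimes V\to V\otimes V'$ with
$$c^\pm_{V''\otimes V',V}=(c^\pm_{V'',V}\otimes{\rm id})({\rm id}\otimes c^\pm_{V',V}).$$
For $w\in V'$ and $v\in V$ of weights $\kappa'$ and $\kappa$,
$$c^\pm(w\otimes v)=q^{\pm(\kappa',\kappa)}\,v\otimes w+\cdots.\tag{3.1}$$
In each remaining term of $c^+$, a product of $E_i$'s of some weight $\eta\neq0$ is applied to $v$, and a product of $F_i$'s of weight $-\eta$ is applied to $w$. In $c^-$ it is $w$ that is raised and $v$ that is lowered.

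**3.3. Coideal subalgebras.** ([Let00], [Kol], [DNTY]) Let $(I_\bullet,\tau)$ be a Satake diagram. Let $w_\bullet$ be the longest element for $I_\bullet$, and put $\Theta=-w_\bullet\tau$. The subalgebra $\mathcal B\subset U$ is generated by $E_i,F_i$ $(i\in I_\bullet)$, by the $K_\nu$ with $\Theta\nu=\nu$, and by
$$B_i=F_i+c_i\,\mathsf T_{w_\bullet}(E_{\tau i})K_i^{-1}+c_i'K_i^{-1},\qquad i\notin I_\bullet .$$
Here $\mathsf T$ is Lusztig's braid group action, and the parameters are admissible in the sense of [Kol]. In particular $c_i'=0$ unless the diagram is Hermitian.

For $\tau$-stable $J\supset I_\bullet$, the generators with $i\in J$ and the $K_\nu$ with $\Theta\nu=\nu$ generate a subalgebra $\mathcal B_J\subset U_J$. We always choose the parameters so that all $\mathcal B_J$ are $*$-invariant. This is possible for every diagram. It leaves one free real parameter in the Hermitian case, which for $\mathfrak{sl}_2$ is Koornwinder's $\sigma$.

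The comultiplication maps $\mathcal B_J$ into $\mathcal B_J\otimes U_J$. So the tensor product of a $\mathcal B$-module and a $U$-module, in this order, is a $\mathcal B$-module. If $v$ is a $\mathcal B$-invariant vector and $\xi$ is a $\mathcal B$-invariant linear form, then $w\mapsto v\otimes w$ and $\xi\otimes{\rm id}$ are $\mathcal B$-linear. For $U$-modules we also have
$$\operatorname{Hom}_{\mathcal B}(V',V'')=(V''\otimes V'^*)^{\mathcal B}.\tag{3.2}$$

**Lemma 3.1.** *A simple $U_J$-module $V$ is generated over $\mathcal B_J$ by its highest weight vector, and also by its lowest weight vector. Hence a non-zero $\mathcal B_J$-linear map defined on $V$ vanishes on neither of these vectors. The image of a non-zero $\mathcal B_J$-linear map into $V$ is orthogonal to neither.*

*Proof.* For each $i\in J$ the algebra $\mathcal B_J$ contains $F_i$ plus terms that do not lower weights. Induction on the height shows that the highest weight vector generates $V$. Taking adjoints of these elements gives the statement for the lowest weight vector. The last assertion holds because orthogonal complements of submodules are submodules. ∎

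Put
$$\Lambda_{\mathcal B}=(1-\Theta)X=\{\lambda\in X:\ \Theta\lambda=-\lambda,\ \ (\lambda,\alpha_i^\vee)\in2\mathbb Z\text{ whenever }\Theta\alpha_i=-\alpha_i\}.$$
The condition $\Theta\lambda=-\lambda$ says that the coordinates $(\lambda,\alpha_i^\vee)$ vanish on $I_\bullet$ and are $\tau$-invariant.

*All weights of a $\mathcal B$-invariant vector or linear form lie in $\Lambda_{\mathcal B}$.* The first condition comes from the $K_\nu$. If $\Theta\alpha_i=-\alpha_i$, then $B_i$ is Koornwinder's element of $U_q(\mathfrak{sl}_2)$ up to normalisation. It has invariant vectors only in simple modules of odd dimension [Koe, Prop. 5.2], which gives the second condition.

We use the quantum Cartan–Helgason theorem [Let00, Thms. 4.2, 4.3]: *$V_\lambda$ has a non-zero $\mathcal B$-invariant vector if and only if $\lambda\in\Lambda_{\mathcal B}\cap X^+$.* The theorem is stated there for generic $q$. It holds for our values too, since the existence of an invariant vector is a closed condition on $q$ and the parameters, and the converse follows from Lemma 3.1 and the previous paragraph. By Lemma 3.1 the invariant vector is unique up to a scalar.

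## 4. Spherical elements for two Satake diagrams

From now on $\mathcal B_1$ and $\mathcal B_2$ are two subalgebras as in §3.3. They belong to arbitrary Satake diagrams $(I_\bullet^1,\tau_1)$ and $(I_\bullet^2,\tau_2)$, and their lattices are $\Lambda_1$ and $\Lambda_2$. We assume that the group $\langle\tau_1,\tau_2\rangle$ preserves the inner product and permutes the simple ideals of $\mathfrak g$ transitively. For simple $\mathfrak g$ this is automatic.

Let $I_0$ be the union of the orbits of this group on $I$ that meet $I^1_\bullet\cup I^2_\bullet$. The letter $O$ denotes one of the other orbits, and we assume that there are $n\ge1$ of them. The lattice
$$\Lambda=\Lambda_1\cap\Lambda_2$$
has a basis $\{\omega_O\}$, where $\omega_O$ is $\sum_{i\in O}\varpi_i$ or twice this sum. The set $\Lambda^+=\Lambda\cap X^+$ consists of the non-negative integer combinations of the $\omega_O$.

Let $\mathfrak a$ be the real span of $\Lambda$, and let $\nu\mapsto\bar\nu$ be the orthogonal projection onto $\mathfrak a$. Both involutions $\Theta_k$ act on $\mathfrak a$ as $-1$, so
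$$\Gamma:=2\bar X=\bar\Lambda_1=\bar\Lambda_2 .$$

The *spherical elements* are the functions $u\mapsto\zeta(uw)$, where $w$ is a $\mathcal B_2$-invariant vector in a $U$-module and $\zeta$ is a $\mathcal B_1$-invariant linear form on it. They form an algebra $\mathcal A$. It has a basis $\{f_\lambda\}_{\lambda\in\Lambda^+}$, where $f_\lambda$ is a matrix element of $V_\lambda$.

**Proposition 4.1.** *(i) There is an irreducible reduced root system $R$ in $\mathfrak a$ with fundamental weights $\omega_O$. Its Weyl group $W$ consists of restrictions of elements of the Weyl group of $\mathfrak g$. The projection $\bar\alpha_i$ is zero for $i\in I_0$, and is a positive multiple of the simple root $\beta_O$ for $i\in O$.*

*(ii) There is a homomorphism $\chi:\Lambda\to\mathbb C^\times$ such that, with $x^\lambda=\chi(\lambda)e^\lambda$, restriction is an isomorphism $\mathcal A\to\mathbb C[\Lambda]^W$. It maps $f_\lambda$ to a non-zero multiple of $m_\lambda$ plus lower terms.*

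*(iii) Every $f\in\mathcal A$ vanishes on the two-sided ideal of $U_{I_0}$ generated by $E_i,F_i$ $(i\in I_0)$.*

*Proof.* Let $J\supset I_0$ be a union of orbits. Consider the functions $\zeta(uw)$ on $U_J$, where $w$ is a $\mathcal B_{2,J}$-invariant vector with weights in $\Lambda_2$ and $\zeta$ is a $\mathcal B_{1,J}$-invariant form with weights in $\Lambda_1$. They form an algebra $\mathcal A_J$, which contains the restrictions to $U_J$ of the elements of $\mathcal A$. Clearly $\operatorname{Res}\mathcal A_J\subset\mathbb C[\Lambda]$.

Decompose the underlying module into simple $U_J$-modules. By Lemma 3.1, a simple module that contributes to $\mathcal A_J$ contributes a space of dimension one, and both its highest and its lowest weight occur in the restriction. So these weights lie in $\Lambda$. For $J=I_0$ the module is therefore one-dimensional, which proves (iii).

Now let $J=I_0\cup O$ and $\omega=\omega_O$, and let $w_J$ be the longest element for $J$. The $U_J$-module generated by the highest weight vector of $V_\omega$ contributes an element $f\in\mathcal A_J$. Hence $w_J\omega\in\Lambda$. Since $w_J$ fixes the other $\omega_{O'}$, it restricts to a reflection $s_O$ of $\mathfrak a$ that preserves $\Lambda$. Put $\beta_O=\omega-s_O\omega$. The exponents of $\operatorname{Res}f$ lie in $\Lambda$ and on the segment from $\omega$ to $s_O\omega$. After normalising $f$ we get
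$$\operatorname{Res}f=e^\omega+a_O\,e^{\omega-\beta_O/2}+b_O\,e^{\omega-\beta_O},\qquad b_O\neq0,\tag{4.1}$$
with $a_O=0$ unless $\beta_O\in2\Lambda$. The one-dimensional $U_J$-modules contribute the $e^\lambda$ with $\lambda\in\Lambda$ and $s_O\lambda=\lambda$. By induction on the highest weight, these elements and $f$ generate $\mathcal A_J$.

The $s_O$ generate a finite reflection group $W$. The cone spanned by the $\omega_O$ is a chamber, since distinct dominant weights of $\mathfrak g$ are not conjugate. As $(\omega_O,\beta_{O'}^\vee)=\delta_{O,O'}$ and $\beta_O\in\Lambda$, the $\beta_O$ are the simple roots of a reduced root system with weight lattice $\Lambda$. Every orbit meets every simple ideal, so $(\omega_O,\omega_{O'})>0$ for all $O,O'$. Hence $R$ is irreducible. The assertion on $\bar\alpha_i$ follows by pairing with the $\omega_O$. This proves (i).

Choose $\chi$ with $\chi(\beta_O)=b_O^{-1}$ for all $O$. Then (4.1) is $s_O$-invariant in the variables $x^\lambda$, and hence so is all of $\operatorname{Res}\mathcal A_J$. Thus $\operatorname{Res}\mathcal A\subset\mathbb C[\Lambda]^W$. Triangularity follows from (i) and Lemma 3.1, and it implies bijectivity. ∎

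We identify $\mathcal A$ with $\mathbb C[\Lambda]^W$. In particular $\mathcal A$ is commutative. By (i), the lattice $\Gamma$ is $W$-invariant. The next lemma is the only place in the proof of the main theorem where the classification is used.

**Lemma 4.2.** *After interchanging the two diagrams if necessary, there is $\mu\in\Lambda_2\cap X^+$, orthogonal to all $\alpha_i$ with $i\in I_0$, such that $\pi=\bar\mu$ is a shortest non-zero vector of $\Gamma$.*

*Proof.* If $\Lambda_2\subset\mathfrak a$, then $\Gamma=\Lambda_2$ and any dominant shortest vector will do. The case $\Lambda_1\subset\mathfrak a$ is symmetric.

If $I_0=\emptyset$, the projection is the average over $\langle\tau_1,\tau_2\rangle$. The dominant elements of $\Gamma$ are then sums of the vectors $2\bar\varpi_i$. These have positive inner products, so one of them is shortest, and we take $\mu=\varpi_i+\varpi_{\tau_2i}$.

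Let $\mathfrak g$ be simple. By Araki's list [Ara], the remaining pairs are, up to order and diagram automorphisms,
$$\text{(AIII, AII), (DI, DIII), (DIII, DIII), (EII, EIV), (EIII, EIV), (EVI, EVII).}$$
In Bourbaki's numbering take $\mu=\varpi_2$ for AII and DIII, and $\mu=\varpi_1$ for EIV and EVII. The corresponding node is not in $I_0$. The second diagram has restricted root system of type $A$, $C$ or $BC$, and $\Lambda_2$ is spanned by the usual coordinate vectors $y_1=\mu,y_2,\dots,y_m$. For DIII and EVII the space $\mathfrak a$ is spanned by $y_1,\dots,y_n$. For AII and EIV it is spanned by the $y_l-y_{m+1-l}$ with $l\le n$. In both cases the non-zero $\bar y_l$ are, up to sign, an orthogonal basis of $\Gamma$ consisting of vectors of equal length. So $\bar\mu$ is shortest.

Finally let $\mathfrak g$ be non-simple and $I_0\neq\emptyset$. A simple ideal containing a black node of the $k$-th diagram is $\tau_k$-stable. So the two involutions arrange the simple ideals in a path, and each end of the path is stable under one of them. Identify the ideals along the path with one simple algebra. The two ends give two Satake diagrams of this algebra, and $\mathfrak a$ and $\Gamma$ are, up to scaling, the diagonal copies of those for this pair. Take the weight $\mu$ for this pair and place it at the appropriate end. ∎

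## 5. Generalised matrix elements and difference operators

Let $N_k$ be a finite dimensional simple $\mathcal B_k$-module, $k=1,2$. The *generalised matrix elements* of type $(N_1,N_2)$ are the functions $\varphi(u)=p\,u\,j$, where $j:N_2\to V$ is $\mathcal B_2$-linear, $p:V\to N_1$ is $\mathcal B_1$-linear, and $V$ is a $U$-module. They form the space
$$\mathcal M=\bigoplus_{\lambda\in X^+}\mathcal M_\lambda,\qquad \mathcal M_\lambda=\operatorname{Hom}_{\mathcal B_1}(V_\lambda,N_1)\otimes\operatorname{Hom}_{\mathcal B_2}(N_2,V_\lambda).$$
By §3.3 this is a left $\mathcal A$-module. We assume $\mathcal M\neq0$. Then both $N_k$ embed in $U$-modules and inherit inner products. The map $\varphi\mapsto\varphi^\dagger$, $\varphi^\dagger(u)=\varphi(u^*)^*$, is antilinear and multiplicative, and it interchanges the two sides.

**Proposition 5.1.** *The following are equivalent.*

*(i) $\mathcal M$ is a cyclic $\mathcal A$-module.*

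*(ii) There is $\lambda_0\in X^+$ such that $\dim\mathcal M_\lambda=1$ for $\lambda\in\lambda_0+\Lambda^+$, and $\mathcal M_\lambda=0$ for all other $\lambda$.*

*In that case, if $\varphi_0$ spans $\mathcal M_{\lambda_0}$, then $\mathcal M_{\lambda_0+\lambda}$ is spanned by*
$$\varphi_\lambda=P_\lambda\,\varphi_0,\qquad P_\lambda=m_\lambda+\sum_{\lambda'\prec\lambda}c_{\lambda'}m_{\lambda'}\in\mathcal A .\tag{5.1}$$

*Proof.* Order $X$ totally, compatibly with addition and dominance. By Lemma 3.1, the coefficient of $e^\lambda$ in the restriction is an injective linear map on $\mathcal M_\lambda$. If $\mathcal M=\mathcal A\varphi$, the leading exponents of the restrictions form a translate of $\Lambda^+$, and all leading coefficients are proportional. This gives (ii).

Conversely, $f_\lambda\varphi_0$ is a matrix element of $V_\lambda\otimes V_{\lambda_0}$. It has a non-zero component in $\mathcal M_{\lambda_0+\lambda}$, and its other components lie in spaces $\mathcal M_{\lambda_0+\lambda'}$ with $\lambda'\prec\lambda$. Induction gives (5.1) and (i). ∎

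We call such a pair $(N_1,N_2)$ *scalar*, and we fix one for the rest of §§5 and 6. The pair of trivial modules is scalar, with $\lambda_0=0$. Its data will carry a superscript $0$.

We now construct operators on $\mathcal M$. Suppose we are given:

- a $U$-module $H$;
- natural $U$-linear maps $c_V:V\otimes H\to H\otimes V$ with $c_{V'\otimes V}=(c_{V'}\otimes{\rm id})({\rm id}\otimes c_V)$;
- $\mathcal B_2$-linear maps $\xi:H\to\mathbb C$ and $\iota:N_2\to N_2\otimes H$.

For $\varphi(u)=p\,u\,j$ put
$$(D\varphi)(u)=p\,u\,j',\qquad j'=(\xi\otimes{\rm id})\,c_V\,(j\otimes{\rm id})\,\iota .$$
The map $j'$ is $\mathcal B_2$-linear, so $D\varphi_\lambda=\mathcal E(\lambda)\varphi_\lambda$ for some scalar $\mathcal E(\lambda)$. In particular all these operators commute. We use two choices. In each, $H$ is graded by elements of $\mathfrak a$, and there is a largest degree for $\preceq$, the *top degree*.

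**(a)** Let $\nu\in X^+$. Take $H=V_\nu\otimes V_\nu^*$ and $c_V=({\rm id}\otimes c^+)(c^-\otimes{\rm id})$. Take $\xi(v\otimes v^*)=v^*(K_{-2\rho}v)$, and let $\iota$ be tensoring with the canonical element of $H$. Give $v\otimes v^*$ the degree $\bar\kappa-\bar\kappa'$, where $\kappa$ and $\kappa'$ are the weights of $v$ and $v^*$. The top degree is $2\bar\nu$. Call the operator $D_\nu$.

Here $\xi$ and the canonical element are $U$-invariant. So $j'$ is $j$ followed by a $U$-linear map, which we evaluate on the highest weight vector using (3.1). The result is
$$\mathcal E(\lambda)=\sum_\kappa q^{-2(\kappa,\lambda+\lambda_0+\rho)},\tag{5.2}$$
summed over the weights $\kappa$ of $V_\nu$ with multiplicities.

**(b)** Let $\mu$ be as in Lemma 4.2. Take $H=V_\mu^*$ and $c_V=c^+$, and give a vector of weight $\kappa$ the degree $-\bar\kappa$. The top degree is $\pi$. Since $\mu$ is orthogonal to the $\alpha_i$ with $i\in I_0$, only the lowest weight vector has this degree.

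The lowest weight of $V_\mu$ lies in $\Lambda_2$ by Lemma 3.1. So $H$ has a $\mathcal B_2$-invariant vector $v\neq0$. With $j_0:N_2\to V_{\lambda_0}$ a $\mathcal B_2$-linear embedding, put
$$\xi=\langle\,\cdot\,,v\rangle,\qquad \iota(w)=(j_0^*\otimes{\rm id})\,c^-(v\otimes j_0w).$$

We claim that *$\mathcal E(\lambda)$ is a linear combination of functions $q^{-(\gamma,\lambda)}$, $\gamma\in\mathfrak a$, in which $q^{-(\pi,\lambda)}$ has a non-zero coefficient.* Let $j:N_2\to V_{\lambda_0+\lambda}$ be an embedding, and let $\eta\in N_2^*$ be its highest weight component. We obtain $j$ by tensoring the invariant vector of $V_\lambda$ with $j_0$ and projecting onto $V_{\lambda_0+\lambda}$. So $\eta$ can be chosen independent of $\lambda$, and $\eta\neq0$ by Lemma 3.1. Taking the highest weight component of $j'$ and using (3.1), we get
$$\mathcal E(\lambda)\,\eta=(\eta\otimes\xi K_{\lambda_0+\lambda})\,\iota .$$
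By (3.1) again, the component of $\iota$ along the lowest weight vector of $H$ is a non-zero multiple of $j_0^*K_\mu j_0$. This operator is positive definite. Since $\xi$ does not vanish on the lowest weight vector, the claim follows.

In both cases, let $D$ act on $\mathcal A=\mathbb C[\Lambda]^W$ through the identification $f\mapsto f\varphi_0$. Then $DP_\lambda=\mathcal E(\lambda)P_\lambda$.

**Proposition 5.2.** *In cases (a) and (b) we have $D=\sum_{\gamma\in\mathcal S}\Phi_\gamma T_\gamma$, where $\mathcal S$ is a set of degrees of $H$ and the $\Phi_\gamma$ are non-zero rational functions. Moreover:*

*(i) $\mathcal S$ is $W$-invariant and $\Phi_{w\gamma}=w\Phi_\gamma$. In case (b), $\mathcal S\subset\Gamma$.*

*(ii) $\Phi_\gamma\prod\bigl(1-q^{(\gamma+\gamma',\beta)/2}x^{-\beta}\bigr)\in\mathbb C[\Lambda]$, where the product is over the pairs $(\gamma',\beta)\in\mathcal S\times R^+$ with $0\neq\gamma'-\gamma\in\mathbb R\beta$.*

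*(iii) $\Phi_\gamma\in\mathcal F$, and $\mathcal E(\lambda)=\sum_\gamma\operatorname{ct}(\Phi_\gamma)\,q^{-(\gamma,\lambda)}$.*

*(iv) In case (a) with $\nu\in\Lambda^+$, we have $\Phi_{2\nu}\operatorname{Res}\varphi_0=\Phi^0_{2\nu}\,T_{2\nu}\operatorname{Res}\varphi_0$.*

*Proof.* For $\varphi(u)=p\,u\,j$ put
$$L(\varphi)=\sum_\kappa e^\kappa\,({\rm id}\otimes p1_\kappa)\,c_V\,(j\otimes{\rm id})\ \in\ \mathbb C[X]\otimes\operatorname{Hom}(N_2\otimes H,\,H\otimes N_1).$$
This depends only on the function $\varphi$, since $c_V$ is built from the universal $R$-matrix. We have
$$\operatorname{Res}D\varphi=(\xi\otimes{\rm id})L(\varphi)\,\iota,\qquad L(f\varphi)=(L(f)\otimes{\rm id})\,L(\varphi)\quad(f\in\mathcal A).$$
In particular the $L(f)$, $f\in\mathcal A$, are commuting operators on $H$ over the fraction field of $\mathbb C[X]$.

By (3.1), $L(f)$ never raises the degree. A term that preserves the degree involves only $E_i,F_i$ with $i\in I_0$. By Proposition 4.1(iii) it vanishes, unless it is the diagonal term of (3.1). So $L(f)$ is block triangular, and its diagonal block in degree $\gamma$ is the scalar $T_\gamma f$.

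Choose $f$ for which these scalars are distinct. Then $L(f)$ is diagonalisable, with spectral projections $\Pi_\gamma$. Every $L(f')$ commutes with $\Pi_\gamma$, and the image of $\Pi_\gamma$ maps isomorphically onto the graded piece of degree $\gamma$. Hence $L(f')=\sum_\gamma(T_\gamma f')\,\Pi_\gamma$ for all $f'\in\mathcal A$, and
$$(Df')\operatorname{Res}\varphi_0=\sum_\gamma(T_\gamma f')\,(\xi\Pi_\gamma\otimes{\rm id})L(\varphi_0)\,\iota .$$
The $T_\gamma$ are distinct algebra homomorphisms on $\mathcal A$, so they are linearly independent over the fraction field. Therefore $D=\sum\Phi_\gamma T_\gamma$, with uniquely determined coefficients satisfying
$$\Phi_\gamma\operatorname{Res}\varphi_0=(\xi\Pi_\gamma\otimes{\rm id})L(\varphi_0)\,\iota .\tag{5.3}$$
By Cramer's rule $\Phi_\gamma$ lies in the fraction field of $\mathbb C[\Lambda]$.

(i) The $W$-equivariance follows from uniqueness. In case (b), $L(f)$ changes the weights of $H$ only by elements of $\Lambda_1+\Lambda_2$, and the weights of $\xi$ lie in $\Lambda_2$. So $\xi\Pi_\gamma=0$ unless $\gamma\in\bar\Lambda_1+\bar\Lambda_2=\Gamma$.

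(ii) Choose any $h_{\gamma'}\in\mathcal A$ for $\gamma'\in\mathcal S\setminus\{\gamma\}$. Then
$$\Phi_\gamma\prod_{\gamma'\ne\gamma}(T_\gamma h_{\gamma'}-T_{\gamma'}h_{\gamma'})=\sum_{\gamma''\in\mathcal S}\Phi_{\gamma''}\prod_{\gamma'\ne\gamma}(T_{\gamma''}h_{\gamma'}-T_{\gamma'}h_{\gamma'}).$$
On expanding the product, the right side becomes a combination of values of $D$ with coefficients in $\mathbb C[\Lambda]$. So it lies in $\mathbb C[\Lambda]$. It therefore suffices to find the greatest common divisor of the $T_\gamma h-T_{\gamma'}h$, $h\in\mathcal A$.

Their common zeros are the points $x$ of the torus for which $q^{-\gamma}x=w(q^{-\gamma'}x)$ for some $w\in W$. This locus has codimension one only if $w$ is a reflection $s_\beta$ and $\gamma'-\gamma\in\mathbb R\beta$. It is then given by $x^\beta=q^{(\gamma+\gamma',\beta)/2}$. At a generic point of it, $q^{-\gamma}x$ has trivial stabiliser in $W$, because $(q^{-\gamma}x)^\beta=q^{(\gamma'-\gamma,\beta)/2}\neq1$. So the quotient map by $W$ is a local isomorphism there, and some $T_\gamma h-T_{\gamma'}h$ vanishes to first order only. This proves (ii).

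(iii) By (ii), $\Phi_\gamma\in\mathbb C[\Lambda]\cdot\mathcal F$. Suppose that an exponent outside $-\mathcal C$ occurs in some $\Phi_\gamma$. Choose a generic linear form that is positive on the simple roots and on this exponent. Let $\kappa$ maximise it among the exponents of all $\Phi_\gamma$, and let $c_\gamma$ be the coefficient of $x^\kappa$ in $\Phi_\gamma$. The coefficient of $x^{\lambda+\kappa}$ in $Dm_\lambda$ is $\sum_\gamma c_\gamma q^{-(\gamma,\lambda)}$, which is non-zero for some $\lambda\in\Lambda^+$. This contradicts the triangularity of $D$. The same computation with $\kappa=0$ gives the formula for $\mathcal E(\lambda)$.

(iv) For $\nu\in\Lambda^+$ the top degree of $H$ is one-dimensional. Let $\ell$ be the linear form on $H$ that takes the component in this degree, normalised to be $1$ on the canonical element. Then $\Pi_{2\nu}=z\,\ell$ for some vector $z$. By (3.1), $(\ell\otimes{\rm id})L(\varphi_0)=T_{2\nu}\operatorname{Res}\varphi_0\otimes\ell$. So (5.3) becomes
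$$\Phi_{2\nu}\operatorname{Res}\varphi_0=\xi(z)\,T_{2\nu}\operatorname{Res}\varphi_0 .$$
The factor $\xi(z)$ does not depend on $(N_1,N_2)$. The trivial pair shows that it equals $\Phi^0_{2\nu}$. ∎

By (iii), (5.2) and the claim in (b), the coefficient of top degree has a non-zero constant term in both cases.

## 6. Generalised matrix elements and Macdonald–Koornwinder polynomials

We first show that the coefficients of top degree come from a single product over the roots. The second operator then determines the factors.

**Proposition 6.1.** *There is a series $\Delta=\prod_{\beta\in R^+}\delta_\beta(x^{-\beta})$ with the following properties. Here $\delta_\beta(z)$ depends only on the orbit of $\beta$, has constant term $1$, and is a power series in $z$, or in $z^{1/2}$ if $\beta\in2\Lambda$.*

*(i) If $\gamma$ is the top degree of an operator of type (a) or (b), then $\Phi_\gamma=\operatorname{ct}(\Phi_\gamma)\,T_\gamma\Delta/\Delta$.*

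*(ii) For $\gamma\in\Gamma$, the function $g_{\beta,\gamma}(z)=\delta_\beta(q^{(\gamma,\beta)}z)/\delta_\beta(z)$ is rational. Its value at infinity is $q^{k_\beta(\gamma,\beta)}$, where $k_\beta$ is constant on orbits and $k_\beta=(\lambda_0+\rho,\beta^\vee)$ for simple $\beta$.*

*(iii) $x^{-\lambda}P_\lambda\to1/\Delta$ coefficientwise as $(\lambda,\beta_O^\vee)\to\infty$ for all $O$.*

*Proof.* Take $\nu_0=\sum_O\omega_O$ and $\gamma_0=2\nu_0$. The operator $T_{\gamma_0}$ multiplies $x^{-\kappa}$ by $q^{(\gamma_0,\kappa)}$, which differs from $1$ for $0\ne\kappa\in\mathcal C$. So there is a unique $\Delta\in\mathcal F$ with constant term $1$ for which (i) holds for $D_{\nu_0}$.

Let $D$ be another operator, with top degree $\gamma$. The top terms of $DD_{\nu_0}=D_{\nu_0}D$ show that $\Phi_\gamma\Delta/T_\gamma\Delta$ is $T_{\gamma_0}$-invariant. So it is constant, which proves (i).

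To factorise $\Delta$, write $\log\Delta=\sum_\kappa d_\kappa x^{-\kappa}$, with $d_\kappa=0$ for $\kappa\notin\mathcal C$. We claim that
$$d_{s_O\kappa}=d_\kappa\qquad\text{for }\kappa\in\Lambda\setminus\mathbb R\beta_O .\tag{6.1}$$
Take $\nu=\nu_0-\omega_O$ and $\gamma=2\nu$. The top coefficient $\Phi_\gamma$ of $D_\nu$ is $s_O$-invariant. No other element of $\mathcal S$ lies on the line $\gamma+\mathbb R\beta_O$, since that element or its reflection would exceed $\gamma$. So by Proposition 5.2(ii), the denominator of $\Phi_\gamma$ involves only roots in $R^+\setminus\{\beta_O\}$. These are permuted by $s_O$, and they have positive inner product with $\gamma$.

Grade the exponents by their inner product with $\gamma$. It follows that each homogeneous component of $\Phi_\gamma$ is an $s_O$-invariant Laurent polynomial. The component of degree zero is also supported in $-\mathcal C$, so it is constant. Hence the homogeneous components of
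$$\log(T_\gamma\Delta/\Delta)=\sum_\kappa d_\kappa\bigl(q^{(\gamma,\kappa)}-1\bigr)x^{-\kappa}$$
are $s_O$-invariant. As $(\gamma,\kappa)>0$ for $\kappa\in\mathcal C\setminus\mathbb R\beta_O$, this proves (6.1).

If $\kappa\ne0$ is not proportional to a root, (6.1) lets us move it to its antidominant conjugate, so $d_\kappa=0$. If $\kappa$ is a positive multiple of a positive root, (6.1) lets us move it to its dominant conjugate. This gives the product formula, with factors depending only on the orbit.

(ii) Let $\beta$ be simple and $\gamma=2\bar\nu$ with $\nu\in X^+$. Keeping only the powers of $x^{-\beta}$ in the numerator and denominator of $T_\gamma\Delta/\Delta$ gives $g_{\beta,\gamma}$. So this function is rational. Such $\gamma$ generate $\Gamma$, and
$$g_{\beta,\gamma+\gamma'}(z)=g_{\beta,\gamma}(z)\,g_{\beta,\gamma'}(q^{(\gamma,\beta)}z),\qquad g_{w\beta,w\gamma}=g_{\beta,\gamma}.$$
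Hence all $g_{\beta,\gamma}$ are rational.

Return to simple $\beta$ and $\gamma=2\bar\nu$. The reflection $s_\beta$ permutes the other positive roots, so $\Phi_{s_\beta\gamma}=s_\beta\Phi_\gamma$ gives
$$g_{\beta,\gamma}(\infty)=\operatorname{ct}(\Phi_{s_\beta\gamma})/\operatorname{ct}(\Phi_\gamma).$$
By (5.2) and Proposition 5.2(iii), this is a positive number. For $\nu\in\Lambda^+$ it equals $q^{(\gamma-s_\beta\gamma,\lambda_0+\rho)}=q^{(\gamma,\beta)(\lambda_0+\rho,\beta^\vee)}$. Thus $\gamma\mapsto g_{\beta,\gamma}(\infty)$ is a homomorphism from $\Gamma$ to the positive reals. It is given by the stated formula on the subgroup $2\Lambda$, which has finite index, and hence everywhere. The other roots follow by conjugation.

(iii) Put $\Psi_\lambda=x^{-\lambda}P_\lambda\in\mathcal F$. The eigenvalue equation for $D_{\nu_0}$ reads
$$\sum_{\gamma\in\mathcal S}q^{(\gamma_0-\gamma,\lambda)}\bigl(\Phi_\gamma T_\gamma\Psi_\lambda-\operatorname{ct}(\Phi_\gamma)\Psi_\lambda\bigr)=0 .$$
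For $\gamma\neq\gamma_0$ the power of $q$ tends to zero. Solving recursively for the coefficients shows that $\Psi_\lambda$ converges to a series $\Psi$ with $T_{\gamma_0}(\Delta\Psi)=\Delta\Psi$. So $\Delta\Psi=1$. ∎

This brings us to the main result. Let $\pi$ be the shortest vector of $\Gamma$ given by Lemma 4.2. Let $\varphi^{\rm top}$ be the sum of the terms of $\operatorname{Res}\varphi_0$ whose exponents $\kappa$ satisfy $\bar\kappa=\bar\lambda_0$.

**Theorem 6.2.** *Let $\mathcal B_1,\mathcal B_2$ belong to any two Satake diagrams as in §4, and let $(N_1,N_2)$ be a scalar pair with minimal weight $\lambda_0$. Then $\Delta$ and $\Delta^0$ are Macdonald–Koornwinder series for $(R,\pi)$, with*
$$k_\beta=(\lambda_0+\rho,\beta^\vee),\qquad k^0_\beta=(\rho,\beta^\vee)\qquad(\beta\text{ simple}).$$
*For all $\lambda\in\Lambda^+$,*
$$\varphi_\lambda=P_\lambda(x;\Delta)\,\varphi_0,\qquad \operatorname{Res}\varphi_0=\varphi^{\rm top}\prod_{\beta\in R^+}\frac{\delta_\beta(x^{-\beta})}{\delta^0_\beta(x^{-\beta})}.\tag{6.2}$$
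*Each quotient $\delta_\beta/\delta^0_\beta$ is a polynomial in $z$, or in $z^{1/2}$ for an even orbit, with highest power $z^{k_\beta-k^0_\beta}$.*

*Proof.* The map $\dagger$ conjugates the coefficients of the $P_\lambda$, and hence those of $\Delta$ by Proposition 6.1(iii). So we may interchange the sides, and we can assume that the operator $D$ of type (b) is available.

Its support $\mathcal S$ is $W$-invariant and bounded above by $\pi$, so it lies in the convex hull of $W\pi$. It also lies in $\Gamma$, in which $\pi$ is shortest. Hence $\mathcal S\subset W\pi\cup\{0\}$. Since $D1$ is constant, Proposition 6.1(i) shows that, up to a non-zero factor and an additive constant,
$$D=\sum_{\gamma\in W\pi}\Phi_\gamma(T_\gamma-1),\qquad \Phi_{w\pi}=w\Phi_\pi,\qquad \Phi_\pi=\frac{T_\pi\Delta}{\Delta}=\prod_{\beta\in R^+}g_{\beta,\pi}(x^{-\beta}).$$

Choose in a given orbit a positive root $\beta$ with $(\pi,\beta)=u_\beta$, so that $g_{\beta,\pi}(z)=\delta_\beta(q_\beta z)/\delta_\beta(z)$. The factors belonging to different roots have no common divisors. So the poles of $g_{\beta,\pi}$ are among those that Proposition 5.2(ii) allows in the direction $\beta$.

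The only possible elements $\gamma'\neq\pi$ of $\mathcal S$ on the line $\pi+\mathbb R\beta$ are $s_\beta\pi$ and, for a special orbit, $0$. They contribute the factors $1-z$ and $1-q_\beta^{1/2}z$ respectively. By Proposition 6.1(ii), the value of $g_{\beta,\pi}$ at infinity is $q_\beta^{k_\beta}$. These are the three properties that characterise the table in §2.2. So $\Delta$ is a Macdonald–Koornwinder series, and $D$ is the operator (2.1).

Each $\beta_O$ is a sum of positive roots of $\mathfrak g$, so $k_\beta>0$. The uniqueness in §2.3 now gives $P_\lambda=P_\lambda(x;\Delta)$. The same argument applies to the trivial pair.

It remains to determine the minimal element. Apply Propositions 5.2(iv) and 6.1(i) to $D_{\nu_0}$. By (5.2) the constant terms of the two top coefficients are $q^{-(\gamma_0,\lambda_0+\rho)}$ and $q^{-(\gamma_0,\rho)}$. So the series $\psi=\operatorname{Res}\varphi_0\cdot\Delta^0/\Delta$ satisfies
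$$T_{\gamma_0}\psi=q^{-(\gamma_0,\lambda_0)}\psi .$$
All its exponents satisfy $\bar\kappa\preceq\bar\lambda_0$, and $\gamma_0$ is strictly dominant. Hence only exponents with $\bar\kappa=\bar\lambda_0$ occur, that is, $\psi=\varphi^{\rm top}$. This proves (6.2).

The terms of (6.2) with exponents in $\lambda_0+\Lambda$ show that $\Delta/\Delta^0$ is a Laurent polynomial. Keeping only the powers of $x^{-\beta}$, for $\beta$ simple, shows that $\delta_\beta/\delta_\beta^0$ is a polynomial. Its degree follows from Proposition 6.1(ii). ∎

**Remark 6.3.** (i) The series $\delta_\beta$ and $\delta^0_\beta$ have the same numerator, and their quotient is a polynomial. So, after reordering, each parameter of $\delta_\beta$ is the corresponding parameter of $\delta^0_\beta$ times a non-negative integer power of the base in the denominator. The minimal element is therefore a product of finite $q$-shifted factorials. In type I the factor is $(t^0z;q_\beta)_{k_\beta-k^0_\beta}$. If $\delta_\beta/\delta_\beta^0=1-az^{1/2}$, then $a$ is a parameter of $\delta^0_\beta$.

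(ii) The factor $\delta^0_{\beta_O}$ is the series for the pair of rank one obtained by restricting both subalgebras to $J=I_0\cup O$. Indeed, the powers of $x^{-\beta_O}$ in $x^{-\lambda}P^0_\lambda$ come from the $U_J$-module generated by the highest weight vector, and Proposition 6.1(iii) applies to both pairs. In rank one, the eigenvalue equations for $P_\omega$ and $P_{2\omega}$ form a non-singular linear system for $\Phi_\pi$ and $\Phi_{-\pi}$. So two spherical elements determine all the parameters.

(iii) Suppose that the parameters of $\Delta^0$ have modulus less than $1$. Then the Haar functional on $\mathcal A$ is normalised integration against $\Delta^0(x)\Delta^0(x^{-1})$, since both functionals annihilate $P^0_\lambda$ for $\lambda\ne0$.

(iv) In the setting of [Mee], a character of $\mathcal B_k$ that occurs in a $U$-module occurs in $V_\lambda$ exactly for $\lambda$ in a translate of $\Lambda_k\cap X^+$. The intersection of two such translates is empty or a translate of $\Lambda^+$. So pairs of characters with $\mathcal M\neq0$ are scalar, also for different diagrams.

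For $\mathfrak{sl}_2$ this follows from [Koe, Prop. 5.2], and $\lambda_0$ is the spin $\max(|i|,|j|)$ of that paper. Formula (6.2) is then the factorisation in [Koe, Thm. 7.5]. The parameters of $\Delta^0$ are the case $N=2$ of Theorem 7.1 below, and by (i) their shifts are read off from the minimal element.

## 7. Some applications

**7.1. Root systems not of type $B$ or $C$.** If $R$ is not of type $B_n$ or $C_n$, $n\geq1$, all factors are of type I. Theorem 6.2 then gives Macdonald polynomials with
$$t_\beta=q_\beta^{(\lambda_0+\rho,\beta^\vee)}\qquad(\beta\text{ simple}).$$
For example, take the diagrams AI and AII of $\mathfrak{sl}_{2m}$, $m\ge3$. Then $R=A_{m-1}$ and $k^0=1$, so the spherical elements restrict to Schur polynomials. The diagrams EVIII and EIX of $E_8$ give Macdonald polynomials of type $F_4$ with $k^0=\frac12$ on one orbit and $k^0=2$ on the other.

**7.2. The vector representation.** In the remaining subsections we find the individual parameters from the zeros of minimal elements, as in Remark 6.3(i).

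Let $V$ be the vector representation of $\mathfrak{sl}_N$ or $\mathfrak{so}_N$, with orthonormal weight basis $e_1,\dots,e_N$ in decreasing order. Put $l'=N+1-l$, and let $\varepsilon$ be the difference of the weights of $e_1$ and $e_N$. We normalise $(\alpha_1,\alpha_1)=2$ and put $h=(\rho,\varepsilon)$.

Let $\mathcal B$ be of type AIII and rank $r\le N/2$, or of type BDI and rank $r$ with $r\neq2$ and $N-2r\ge3$. The only constituents of $V\otimes V^*$ with $\mathcal B$-invariant vectors are $V_0$ and $V_\varepsilon$. By (3.2), $V$ is an orthogonal sum of two simple $\mathcal B$-modules. The vectors $e_l$ with $r<l<r'$ span a simple module for the black subalgebra, so they lie in one summand. Let $\operatorname{Pr}$ be the orthogonal projection onto the other summand; if $N=2r$, choose either.

The weights of the invariant vector $\operatorname{Pr}\in V\otimes V^*$ lie in $\Lambda_{\mathcal B}$. So its only off-diagonal entries are at the positions $(l,l')$, and the entry $(1,N)$ is non-zero by Lemma 3.1. Hence, for some $\theta\neq0$, the image of $\operatorname{Pr}$ contains $e_1+\theta e_N$ and its kernel contains $e_1-\bar\theta^{-1}e_N$.

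For $l<r$, the generator $B_l$ preserves the span of $e_l,e_{l+1}$ and its orthogonal complement, and is not diagonal on that span. The same holds for $e_{l'},e_{(l+1)'}$. Since $B_l$ commutes with $\operatorname{Pr}$, we get
$$\operatorname{Pr}_{ll}=\frac1{1+|\theta|^2},\qquad \operatorname{Pr}_{l'l'}=\frac{|\theta|^2}{1+|\theta|^2},\qquad 1\le l\le r .\tag{7.1}$$
In particular, $|\theta|$ does not change when outer nodes of the diagram are removed.

Now take two such subalgebras, of ranks $1$ and $r$, with $r\ge3$ in the orthogonal case. Then $\Lambda=\mathbb Z\varepsilon$, and $\Delta^0$ is of type IV in the variable $y=x^{-\varepsilon}$. Put $G=K_{-2\rho}$ and
$$F(u)=\operatorname{tr}_V\bigl(G\operatorname{Pr}_1u_{(1)}\operatorname{Pr}_2S(u_{(2)})\bigr).$$
This function is a spherical element, because $\operatorname{Pr}_k$ commutes with $\mathcal B_k$ and $S^2(u)=GuG^{-1}$. Direct computation gives
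$$\operatorname{Res}F=\frac{|\theta_1\theta_2|\,(y+y^{-1})+q^{-h}+q^h|\theta_1\theta_2|^2}{(1+|\theta_1|^2)(1+|\theta_2|^2)},\qquad y=q^{-h}\frac{\bar\theta_1\theta_2}{|\theta_1\theta_2|}\,e^{-\varepsilon}.\tag{7.2}$$
The symmetry of this expression identifies $y$ with $x^{-\varepsilon}$, for one of the two possible choices of $\chi$.

Let $N_1=\mathbb C(e_1+\theta_1e_N)$ be the image of $\operatorname{Pr}_1$. By Lemma 3.1 it occurs in $V_\lambda$ at most once. The action of the $K_\nu\in\mathcal B_1$ shows that it occurs only if $\lambda\in\varpi_1+\mathbb R\varepsilon$. For such $\lambda$, the decomposition of $V_\lambda\otimes V^*$ and (3.2) show that $\operatorname{Hom}_{\mathcal B_2}(V,V_\lambda)$ has dimension $2$ if $\lambda\in\varpi_1+\Lambda^+$, and is zero otherwise.

Each of the two $\mathcal B_2$-summands $N_2$ of $V$ has $\mathcal M_{\varpi_1}\neq0$. Multiplication by $\mathcal A$ shows that it has $\mathcal M_\lambda\neq0$ for all $\lambda\in\varpi_1+\Lambda^+$. So both pairs $(N_1,N_2)$ are scalar, with $\lambda_0=\varpi_1$. Their minimal elements restrict to constant multiples of
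$$e^{\varpi_1}\bigl(1+\bar\theta_1\theta_2\,e^{-\varepsilon}\bigr)\qquad\text{and}\qquad e^{\varpi_1}\bigl(1-\bar\theta_1\bar\theta_2^{-1}e^{-\varepsilon}\bigr).$$
By Remark 6.3(i), two of the four parameters of $\Delta^0$ are
$$a=-q^h|\theta_1\theta_2|,\qquad b=q^h|\theta_1/\theta_2| .\tag{7.3}$$

**7.3. Two complex Grassmannians.** Let $\mathfrak g=\mathfrak{sl}_N$, and let $\mathcal B_k$ be of type AIII and rank $r_k$, with $1\le r_1\le r_2\le N/2$. Define real numbers $\sigma_k$ by $|\theta_k|=q^{\sigma_k+r_k-N/2}$.

**Theorem 7.1.** *The spherical elements restrict to Koornwinder polynomials in $r_1$ variables, with base $q^2$, with $t=q^2$, and with*
$$\{a,b,c,d\}=\bigl\{-q^{1+r_2-r_1\pm(\sigma_1+\sigma_2)},\ \ q^{1+N-r_1-r_2\pm(\sigma_1-\sigma_2)}\bigr\}.$$

*Proof.* We have $\Gamma=\Lambda=\Lambda_1$ and $R=C_{r_1}$. The short roots are of type I, with $q_\beta=q^2$ and $k^0_\beta=1$. The long roots are of type IV, with $q_\beta=q^4$. By Remark 6.3(ii) and (7.1) we may assume $r_1=1$, and we write $r=r_2$.

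Then $h=N-1$, and (7.3) gives $a=-q^{r+\sigma_1+\sigma_2}$ and $b=q^{N-r+\sigma_1-\sigma_2}$. Theorem 6.2 gives $abcd=q^{2N}$, which determines $cd$.

The component of $F$ in the trivial representation is $\operatorname{tr}(G\operatorname{Pr}_1)\operatorname{tr}(G\operatorname{Pr}_2)/\operatorname{tr}G$, where $G=\operatorname{diag}(q^{2l-N-1})$. Subtract it from (7.2) and use (7.1). With $[m]=(q^m-q^{-m})/(q-q^{-1})$ this gives
$$P_\varepsilon=y+y^{-1}+\frac{[N-r]}{[N]}\bigl(q^{\sigma_1+\sigma_2}+q^{-\sigma_1-\sigma_2}\bigr)-\frac{[r]}{[N]}\bigl(q^{\sigma_1-\sigma_2}+q^{\sigma_2-\sigma_1}\bigr).$$
The monic Askey–Wilson polynomial of degree one has constant term
$$-\frac{(a+b)(1-cd)+(c+d)(1-ab)}{1-abcd}.$$
Since $ab<0$, equating the two constant terms determines $c+d$. The values $c=-q^{r-\sigma_1-\sigma_2}$ and $d=q^{N-r-\sigma_1+\sigma_2}$ satisfy both conditions. ∎

For $N=2$ these are the parameters of [Koo93] and [Koe, Thm. 5.1]. For $r_1=r_2$ they are those of [NDS], after a shift of $\sigma_1$ and $\sigma_2$.

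**7.4. Two real Grassmannians and the exceptional family.** Let $\mathfrak g=\mathfrak{so}_N$, with orthonormal coordinates $\epsilon_l$. Let $\mathcal B_1$ be of type BDI and rank $2$. This diagram is Hermitian, and we let $\sigma$ be the parameter of §7.3 for the copy of $U_q(\mathfrak{sl}_2)$ at the first node. Let $\mathcal B_2$ be of type BDI and rank $r$, with $4\le r\le(N-3)/2$. Put $x_l=x^{2\epsilon_l}$.

**Theorem 7.2.** *The spherical elements restrict to the exceptional Macdonald–Koornwinder polynomials of rank two with*
$$\Delta^0=\prod_{\pm}\frac{(x_1^{-1}x_2^{\pm1};q^2)_\infty}{(q^{2+2\sigma}x_1^{-1}x_2^{\pm1},\,q^{2-2\sigma}x_1^{-1}x_2^{\pm1};q^4)_\infty}\ \prod_{l=1}^2\frac{(x_l^{-2};q^4)_\infty}{(-q^{r-2}x_l^{-1},\,q^{N-r-2}x_l^{-1};q^2)_\infty}.$$

*Proof.* Here $\Lambda=2\mathbb Z\epsilon_1+2\mathbb Z\epsilon_2$, and $R=C_2$ has roots $\pm2\epsilon_1\pm2\epsilon_2$ and $\pm4\epsilon_l$. The lattice $\Gamma$ is spanned by $\epsilon_1\pm\epsilon_2$, so $\pi=\epsilon_1+\epsilon_2$. Hence the short roots are of type III, the long roots are of type II, and $q_\beta=q^4$ for both. We apply Remark 6.3(ii) to the two simple roots.

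At the first node the pair of rank one lives in $\mathfrak{sl}_2$. For $\mathcal B_2$ we have $c_1'=0$, so $|\theta_2|=1$. Theorem 7.1 with $N=2$ gives the parameters $\pm q^{1+\sigma}$ and $\pm q^{1-\sigma}$ in base $q^2$. This is the first factor.

At the second node the pair is that of §7.2 for $\mathfrak{so}_{N-2}$, with ranks $1$ and $r-1$, and $h=N-4$. To find $\theta_1$, use (7.2) with $\mathcal B_1$ on both sides. The vector $v=e_1+\theta_1e_{1'}$ is invariant, and $F$ is a quadratic polynomial in $\langle uv,v\rangle$. Comparing the ratios of the extreme coefficients gives $|\theta_1|^4=q^{-2h}$, so $|\theta_1|=q^{-(N-4)/2}$.

By (7.1), $|\theta_2|$ is the corresponding number for the subdiagram of rank one in $\mathfrak{so}_{N-2r+2}$. So $|\theta_2|=q^{-(N-2r)/2}$, and (7.3) gives $a=-q^{r-2}$ and $b=q^{N-r-2}$.

A factor of type II with $Q=q^4$ and parameters $a',b'$ is the Askey–Wilson factor in base $q^2$ with parameters $a',b',q,-q$. Since $r\ge4$, neither $a$ nor $b$ equals $\pm q$. So $\{a',b'\}=\{a,b\}$, which gives the second factor. ∎

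Suppose that $2\sigma\notin\mathbb Z$. Then the poles of the first factor do not form a single geometric progression with the ratio of its zeros. The second factor is not a function of $x_l^2$, because $N\ne2r$. So neither factor is of type I, for any base in $(0,1)$. By Proposition 6.1(iii) the polynomials determine $\Delta^0$. They are therefore not Koornwinder polynomials, in either of the two coordinate systems given by $B_2=C_2$.

## References

[Ara] S. Araki, *On root systems and an infinitesimal classification of irreducible symmetric spaces*, J. Math. Osaka City Univ. 13 (1962).

[DNTY] K. De Commer, S. Neshveyev, L. Tuset and M. Yamashita, *Comparison of quantizations of symmetric spaces: cyclotomic Knizhnik–Zamolodchikov equations and Letzter–Kolb coideals*, arXiv:2009.06018.

[EK] P. Etingof and A. Kirillov Jr., *Macdonald's polynomials and representations of quantum groups*, Math. Res. Lett. 1 (1994).

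[Hai] M. Haiman, *Cherednik algebras, Macdonald polynomials and combinatorics*, Proc. ICM 2006, Vol. III.

[Han] S. Han, *Spherical functions of the quantum symmetric pair of type FII*, arXiv:2611.19024.

[Hoo] B. Hoogenboom, *Intertwining functions on compact Lie groups*, CWI Tract 5, 1984.

[Jan] J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.

[Koe] H. T. Koelink, *Askey–Wilson polynomials and the quantum $SU(2)$ group: survey and applications*, Acta Appl. Math. 44 (1996).

[Kol] S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. 267 (2014).

[Koo92] T. H. Koornwinder, *Askey–Wilson polynomials for root systems of type BC*, Contemp. Math. 138 (1992).

[Koo93] T. H. Koornwinder, *Askey–Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group*, SIAM J. Math. Anal. 24 (1993).

[Let00] G. Letzter, *Harish-Chandra modules for quantum symmetric pairs*, Represent. Theory 4 (2000).

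[Let04] G. Letzter, *Quantum zonal spherical functions and Macdonald polynomials*, Adv. Math. 189 (2004).

[Mac] I. G. Macdonald, *Orthogonal polynomials associated with root systems*, Sém. Lothar. Combin. 45 (2000/01), B45a.

[Mat] T. Matsuki, *Double coset decompositions of reductive Lie groups arising from two involutions*, J. Algebra 197 (1997).

[Mee] S. Meereboer, *Quantum spherical functions of type $\chi$ as Macdonald–Koornwinder polynomials*, arXiv:2502.19232.

[MS] S. Meereboer and P. Schlösser, *Quantum matrix-spherical functions as orthogonal polynomials*, arXiv:2511.23367.

[NDS] M. Noumi, M. S. Dijkhuizen and T. Sugitani, *Multivariable Askey–Wilson polynomials and quantum complex Grassmannians*, Fields Inst. Commun. 14 (1997).

[NM] M. Noumi and K. Mimachi, *Askey–Wilson polynomials and the quantum group $SU_q(2)$*, Proc. Japan Acad. Ser. A 66 (1990).

[Nou] M. Noumi, *Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces*, Adv. Math. 123 (1996).

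[OS] A. A. Oblomkov and J. V. Stokman, *Vector valued spherical functions and Macdonald–Koornwinder polynomials*, Compos. Math. 141 (2005).

[Sch] P. Schlösser, *Zonal spherical functions of quantum symmetric pairs*, arXiv:2606.27901.

[Sto] J. V. Stokman, *Macdonald–Koornwinder polynomials*, arXiv:1111.6112.
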